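# Torsion and the lower bound theorem for manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murai and Novik bounded the number of interior edges of a triangulated manifold in terms of its first relative Betti number and, in the closed case, the rank of its fundamental group. We add a second term to both inequalities in every dimension $d\ge4$. It grows almost linearly with the logarithm of the order of the torsion in first homology. It is optimal up to a power of its own logarithm, uniformly in the dimension and the Betti number.

## 1. Introduction

A *manifold* is a finite connected simplicial $\mathbb F_2$-homology manifold with possibly empty boundary, as in [MN1]. This includes every triangulation of a compact connected topological manifold, orientable or not. A *sphere* is an $\mathbb F_2$-homology sphere. The letters $c,C$ denote positive absolute constants.

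Let $\Delta$ be a $d$-manifold with $f_0^\circ$ interior vertices and $f_1^\circ$ interior edges. Then
$$g_2(\Delta,\partial\Delta)=f_1^\circ-(d+1)f_0^\circ+\begin{cases}\binom{d+2}2&\text{if }\partial\Delta=\emptyset,\\0&\text{otherwise.}\end{cases}$$
Let $\hat\Delta=\Delta\cup(o*\partial\Delta)$, where $o$ is a new vertex, with $\hat\Delta=\Delta$ in the closed case. Put $G=\pi_1(\hat\Delta)$, so that $G^{\rm ab}=H_1(\Delta,\partial\Delta;\mathbb Z)$. Write $m(G)$ for the minimum number of generators of $G$.

### Previous results

The first main theorem of Murai and Novik [MN1, Theorem 1.3] states that, for $d\geq3$ and every field $\mathbb F$,
$$g_2(\Delta,\partial\Delta)\ge\tbinom{d+2}2\,b_1(\Delta,\partial\Delta;\mathbb F).\tag{1}$$
The closed case is due to Novik and Swartz [NS1] and Murai [Mu]. The extremal manifolds with boundary are described in [NS2]. For closed manifolds, Murai and Novik [MN2] later proved Kalai's stronger conjecture
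$$g_2(\Delta)\ge\tbinom{d+2}2\,m(G).\tag{2}$$
Both inequalities also hold for normal pseudomanifolds. To my knowledge, they are the best general lower bounds on $g_2$ in terms of $G$. The Lefschetz theorems of [Ad, PP, KX] supply the hypothesis needed for the bounds on higher $g$-numbers in [MN1], but leave (1) and (2) unchanged.

Neither bound distinguishes $\mathbb Z/2$ from a very large cyclic group. Swartz [Sw] showed that, in a fixed dimension, only finitely many closed PL manifolds have bounded $g_2$. The determinant bound of Kalai and Gabber (see [Ne]) bounds the logarithm of the torsion by a constant times the total number of edges. Neither result adds a term to (1) or (2).

### New results

For a finitely generated group $G$, define
$$\lambda(G)=\log|\operatorname{Tors}G^{\rm ab}|+m(G)-\operatorname{rank}G^{\rm ab}\ \ge0 .$$

**Theorem 1.** *There is an absolute constant $c>0$ such that every manifold $\Delta$ of dimension $d\ge4$, with or without boundary, satisfies*
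$$g_2(\Delta,\partial\Delta)\ \ge\ \binom{d+2}{2}\left(m(G)+c\,\frac{\lambda(G)}{\log^7(2+\lambda(G))}\right).$$

Since $m(G)\ge b_1(\Delta,\partial\Delta;\mathbb F)$, this implies (1) and (2) for these manifolds. It is strictly stronger than both unless $G^{\rm ab}\cong\mathbb Z^{m(G)}$.

For example, let $G=F_b*\mathbb Z/t$, with $F_b$ free of rank $b$. The factor $b+1$ in (2) becomes at least $b+1+c\log t/(\log\log t)^7$ for large $t$. More generally, a bound on $g_2/\binom{d+2}2-m(G)$ leaves only finitely many possible torsion subgroups, over all dimensions $d\geq4$ and all Betti numbers.

The new term has the right order apart from its denominator.

**Theorem 2.** *For every $d\ge4$, every $b\ge0$ and every Fibonacci number $t\ge5$, there is a closed triangulated $d$-manifold with $G=F_b*\mathbb Z/t$ and*
$$g_2\le\tbinom{d+2}2\big(m(G)+C\lambda(G)\big).$$

We do not treat $d=3$ or singular pseudomanifolds, and we have not optimized the exponent $7$.

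The proof uses random vertex orders, following [BD, Mu, MN1, MN2]. Sections 3 and 4 show that if $g_2/\binom{d+2}2-m(G)$ is small, then a sparse random induced subcomplex has nearly chordal links. Section 5 shows that restoring the omitted vertices is unlikely to increase $\lambda$. Section 6 bounds $\lambda$ for complexes with nearly chordal links.

## 2. Preliminaries

We write $K[W]$ for an induced subcomplex and $q=1-p$. A *$p$-random set* contains each vertex independently with probability $p$. From now on Betti numbers are rational. We use the following known results.

* **Hochster's formula** [MN1, Theorem 6.1]. If $M$ is the real Stanley–Reisner module of a pair $(K,K')$ with $\emptyset\in K'$, then
$$\dim\operatorname{Tor}_{k-j}(M,\mathbb R)_k=\sum_{|W|=k}b_{j-1}(K[W],K'[W]).$$
* **Rigidity** (Kalai, Gluck, Whiteley; see [Ka]). The graph of a closed $3$-manifold is generically rigid in $\mathbb R^4$. The cone over a planar graph is independent in the generic $4$-dimensional rigidity matroid.
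* **Local moves** [Nv, Wa]. Contracting an edge $uv$ of a closed $3$-manifold with $\operatorname{lk}u\cap\operatorname{lk}v=\operatorname{lk}uv$ preserves the homeomorphism type. A $3$-sphere with a missing tetrahedron is a connected sum of two $3$-spheres along it.
* **Hard Lefschetz** [KX, Theorem 1.3]. Let $A$ be a generic Artinian reduction of the real face ring of a $(d-1)$-sphere. For a generic linear form $\theta$ and $j\le d/2$, the map $\theta^{d-2j}:A_j\to A_{d-j}$ is bijective.

For a finite complex $K$, let $\lambda(K)$ be the sum of $\lambda(\pi_1)$ over its components.

**Lemma 3.** *Attaching an arc to $K$ at its endpoints preserves $\lambda$. So does coning off a subcomplex whose components are contractible. Coning off a subcomplex $L$ for which $H_1(L;\mathbb Q)\to H_1(K;\mathbb Q)$ is zero does not increase $\lambda$.*

*Proof.* By Grushko's theorem $\lambda$ is additive under free products, and $\lambda(\mathbb Z)=0$. This proves the first claim. Up to homotopy, coning off $L$ amounts to coning off its components separately and joining the apexes to a new point by arcs. This proves the second claim. In the third case the new relators are torsion in homology. They preserve $b_1$, do not increase $m$, and replace the torsion subgroup by a quotient. ∎

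**Lemma 4.** *Let $M$ be as in Hochster's formula, and let $\Theta$ consist of $r$ independent linear forms. Write $H_i(\Theta;M)$ for Koszul homology and put*
$$e_j=\sum_i\dim H_i(\Theta;M)_{i+j}\;p^{i+j}q^{r-i-j}.$$
*For $p$-random $W$, the Betti numbers of $(K[W],K'[W])$ satisfy $\mathbb E\,b_0\le e_1$ and $\mathbb E(b_1-b_0)\le e_2-e_1$.*

*Proof.* Let there be $n$ variables. Extend $\Theta$ by $\Theta'$ to a basis of the linear forms. There is a spectral sequence from $\bigwedge\Theta'\otimes H(\Theta;M)$ to $\operatorname{Tor}(M,\mathbb R)$. In internal degree $k$ and homological degree $k-j$, its first page has dimension
$$a_j=\sum_i\tbinom{n-r}{k-i-j}\dim H_i(\Theta;M)_{i+j}.$$
Let $\beta_j$ be the corresponding dimension in the limit. Since $M_0=0$, we have $a_j=0$ for $j\le0$. Differentials lower homological degree by one, so $0\le a_1-\beta_1\le a_2-\beta_2$. Multiply by $p^kq^{n-k}$, sum over $k$, and apply Hochster's formula. ∎

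For a graph or complex $A$ and $U\subseteq V(A)$, write $S=V(A)\setminus U$. Let $c_p(A,U)$ be the expected number of components of $A[W]$ disjoint from $U$, for $p$-random $W$. Adding edges does not increase $c_p$.

Suppose the $A_i$ are subgraphs and the sets $U_0=U$, $U_i=U_{i-1}\cup V(A_i)$ exhaust $V(A)$. Then
$$c_p(A,U)\le\sum_i c_p\big(A_i,U_{i-1}\cap V(A_i)\big).\tag{3}$$
To see this, assign each component to the first $A_i$ it meets.

Suppose $|U|\ge4$. Call $(A,U)$ *rigid* if, for a generic placement of $A$ in $\mathbb R^4$, every infinitesimal motion vanishing on $U$ is zero. Put
$$\delta(A,U)=\inf_{0<p<1}\frac{|S|pq^4-c_p(A,U)}{p^2q^{32}}.$$

**Lemma 5.** *Let $A_0$ be a spanning subgraph of $A$ with $(A_0,U)$ rigid. Let $J$ be the set of $x\in S$ with $\deg_{A_0}x\le32$ and $\deg_{A_0}x<\deg_Ax$. Then $\delta(A,U)\ge|J|/2$.*

*Proof.* We may assume $S\neq\emptyset$. Let $M$ be the module of $(A_0,A_0[U])$. Following Lee [Le], take $\Theta$ to consist of the four coordinate forms of a generic placement and the sum of the variables.

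An element of the kernel of $\langle\Theta\rangle\otimes M_1\to M_2$ is a family of affine functions $f_x$, zero for $x\in U$, such that $f_x(x)=0$ and $f_x(y)+f_y(x)=0$ on edges. Their gradients form an infinitesimal motion vanishing on $U$, so the map is injective. Hence $\bigwedge^i\Theta\otimes M_1\to\bigwedge^{i-1}\Theta\otimes M_2$ is injective for all $i\ge1$. Lemma 4 gives $c_p(A_0,U)\le|S|pq^4$.

With probability at least $p^2q^{32}$, a given $x\in J$ is an isolated vertex of $A_0[W]$ but not of $A[W]$. If this happens for $k$ vertices, then passing to $A[W]$ lowers the number of components missing $U$ by at least $k/2$. ∎

## 3. Ordering the vertices of a sphere

In the next two lemmas, $\Sigma$ is a $3$-sphere and $U\subseteq V(\Sigma)$ contains a facet. Thus $(\Sigma,U)$ is rigid, and $\delta=\delta(\Sigma,U)\ge0$. Call an edge *trivalent* if it lies in exactly three tetrahedra.

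**Lemma 6.** *If $s$ vertices of $S$ lie on trivalent edges, then $|S|\le2s+100\delta$.*

*Proof.* We induct on $|S|$.

*Case 1: some $v\in S$ of degree at most $32$ lies on no trivalent edge, and every edge between its neighbours belongs to $\operatorname{lk}v$.*

The $2$-sphere $\operatorname{lk}v$ has a vertex $u$ on no non-facial $3$-cycle. Indeed, if such cycles exist, take $u$ inside a minimal disc bounded by one. Then $\operatorname{lk}uv$ is a chordless cycle of length at least four, and it equals $\operatorname{lk}u\cap\operatorname{lk}v$. Contract $v$ to $u$ to obtain a sphere $\Sigma'$. The set $U$ still contains a facet, and $s$ grows by at most $32$.

To compare $c_p$, add an auxiliary vertex that is always present and is adjacent to all of $U$. Fix the states of all vertices other than $u,v$. Suppose that $\alpha$ of the resulting components are adjacent to $u$, $\beta$ to $v$, and $\gamma$ to both. Inserting $u$, $v$, or both changes the number of components by $1-\alpha$, $1-\beta$, or $1-\alpha-\beta+\gamma$, respectively. Inserting the contracted vertex has the last of these effects.

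The conditional expectations for $\Sigma$ and $\Sigma'$ therefore differ by $pq(1-\gamma)$. Since $u,v$ have at least four common neighbours, $\Pr(\gamma=0)\le q^4$. Thus $c_p(\Sigma,U)\le c_p(\Sigma',U)+pq^5$, and so $\delta\ge\delta(\Sigma',U)+1$. By induction, $|S|-1\le2(s+32)+100(\delta-1)$, which suffices.

*Case 2: there is no such vertex.*

Choose a rigid pair $(A_0,U)$, where $A_0$ is a spanning subgraph with $4|S|$ edges. At most $|S|/4$ vertices have degree above $32$ in $A_0$. By Lemma 5, at most $|S|/4+2\delta$ vertices of $S$ have degree above $32$ in $\Sigma$.

Let $S'$ be the set of $v\in S$ of degree at most $32$ whose neighbours span an edge $e\notin\operatorname{lk}v$. If such a $v$ has degree $k$, then the graph $v*(\operatorname{lk}v+e)$ has $4k-5>4(k+1)-10$ edges. It is therefore dependent in the rigidity matroid. The graph $\operatorname{lk}v+e$ is independent, because it lies in a cone over a planar graph. Hence some circuit on $v$ and its neighbours contains an edge $e_v$ at $v$.

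Choose pairwise nonadjacent vertices forming a set $I\subseteq S'$ with $|I|\ge|S'|/33$. The circuit of one vertex of $I$ avoids all the others. Deleting all $e_v$ with $v\in I$ therefore preserves rigidity, and Lemma 5 gives $|I|\le2\delta$. Altogether,
$$|S|\le|S|/4+2\delta+66\delta+s,$$
which implies the claim. ∎

**Lemma 7.** *The vertices of $\Sigma$ can be ordered, with $U$ first, so that all but at most $100\delta$ vertices of $S$ have four earlier neighbours forming a clique.*

*Proof.* We induct on the number of edges. The claim is clear for the boundary of a simplex. If no trivalent edge meets $S$, it follows from Lemma 6.

Suppose $\Sigma$ has a missing tetrahedron. Write $\Sigma=\Sigma_1\#\Sigma_2$, where $\Sigma_1$ has a facet contained in $U$. Put $U_1=U\cap V(\Sigma_1)$ and $U_2=(U\cup V(\Sigma_1))\cap V(\Sigma_2)$. By (3), $\delta\ge\delta(\Sigma_1,U_1)+\delta(\Sigma_2,U_2)$. Concatenate the two orders given by induction.

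In the remaining case, take a trivalent edge $uv$ meeting $S$, with link $\partial(xyz)$. The triangle $xyz$ is not a face. Otherwise $uxyz$ and $vxyz$ would be faces, and $\Sigma$ would be the boundary of a simplex. Replace the three tetrahedra at $uv$ by $uxyz$ and $vxyz$. This deletes one edge from the graph, keeps every facet contained in $U$, and does not increase $\delta$. Apply induction. ∎

**Proposition 8.** *Let $\Sigma$ be a $(d-1)$-sphere with $d\ge4$, and let $U\subseteq V(\Sigma)$ contain a facet. There are a vertex order with $U$ first, an integer $\nu\geq0$, and a clique $\sigma(x)$ of earlier neighbours of each $x\in S$, with the following properties. The clique has size $d-4$ for $\nu$ vertices and size $d$ for the others, and for all $p$,*
$$c_p(\Sigma,U)\le|S|pq^d-\tfrac{\nu}{100}\,p^2q^{d+28}.$$

*Proof.* Suppose a proper subset $U'\supseteq U$ of the vertices has been listed. There are adjacent facets $F\subseteq U'$ and $F'\not\subseteq U'$. Choose $\tau\subseteq F\cap F'$ with $|\tau|=d-4$.

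Apply Lemma 7 to the $3$-sphere $\Sigma'=\operatorname{lk}\tau$ and the set $U''=U'\cap V(\Sigma')$. Append the $k$ new vertices in the resulting order. For each of them, let $\sigma(x)$ be $\tau$ together with the $4$-clique from Lemma 7. For the $\nu'$ exceptional vertices, take $\sigma(x)=\tau$. Then
$$c_p(\tau*\Sigma',\tau\cup U'')=q^{d-4}c_p(\Sigma',U'')\le kpq^d-\tfrac{\nu'}{100}\,p^2q^{d+28}.$$
Repeat until all vertices are listed, and apply (3). ∎

## 4. Small excess forces nearly chordal links

Removing a facet from a closed manifold changes neither $g_2(\Delta,\partial\Delta)$ nor $G$. So assume from now on that $\partial\Delta\ne\emptyset$. We also exclude the trivial case in which $\Delta$ is a simplex. Put
$$N=g_2(\Delta,\partial\Delta)\big/\tbinom{d+2}2,\qquad m=m(G),\qquad \varepsilon=N-m.$$
Give the vertices $v$ of $\Delta$ independent uniform times $t_v\in[0,1]$. Set $t_o=0$ and $W_p=\{v:t_v\le p\}$. In Sections 4 and 5, $v$ ranges over the vertices of $\Delta$. Each $\Lambda_v=\operatorname{lk}_{\hat\Delta}v$ is a $(d-1)$-sphere.

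Let $K\supseteq\hat\Delta$ consist of the cliques in the graph of $\hat\Delta$ all of whose $3$-cycles are null-homotopic in $\hat\Delta$. Every complex between $\hat\Delta$ and $K$ has fundamental group $G$. The link $L_v=\operatorname{lk}_Kv$ is a flag complex containing $\Lambda_v$, on the same vertex set.

Let $O$ be the star of $o$ in $K$, and let $B_v=\{x\in V(L_v):vx\in O\}$. If $v$ is interior, then $B_v=\emptyset$. Otherwise $B_v$ consists of $o$ and its neighbours in $L_v$. In that case $L_v[B_v]$ is a cone with apex $o$, and $v*L_v[B_v]\subseteq O$.

Apply Proposition 8 to each $\Lambda_v$. Take $U=B_v$ for a boundary vertex, and let $U$ be a facet for an interior vertex. This gives fixed orders and cliques $\sigma_v(x)$. For interior $v$ and $x\in U$, let $\sigma_v(x)$ be the set of predecessors of $x$. Let $\nu$ be the total number of exceptional vertices over all links.

The sizes of the sets $S$ sum to at most $2f_1^\circ-df_0^\circ$. The expectation of $b_0(L_v[W_s])-1$ is $c_s(L_v,U)$ for boundary $v$, and $c_s(L_v,U)-(1-s)^d$ for interior $v$. Define
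$$\ell(s)=\big((2f_1^\circ-df_0^\circ)s-f_0^\circ\big)(1-s)^d.$$
Then
$$\sum_v\mathbb E\big(b_0(L_v[W_s])-1\big)\le\ell(s)-\tfrac\nu{100}s^2(1-s)^{d+28}.\tag{4}$$
The same argument, using the vertices of $\operatorname{st}_{\Lambda_v}o$ in place of $B_v$, gives
$$\sum_v\mathbb E\big(b_0(\Lambda_v[W_s])-1\big)\le\ell(s).\tag{5}$$
Let $\xi$ be binomial with parameters $d+2$ and $p$. Since $2f_1^\circ-df_0^\circ=2g_2+(d+2)f_0^\circ$, integration gives
$$\int_p^1\ell(s)\,ds=N\Pr(\xi\le1)+f_0^\circ\,pq^{d+1}.\tag{6}$$

Call an edge $yx$ of $L_v$, with $y$ before $x$ in the fixed order, *extra* if $x\notin B_v$ and $y\notin\sigma_v(x)$. No extra edge and no $\sigma_v(x)$ contains $o$. Define two random sets:

* $Z_p$ is the set of pairs $(v,x)$ with $v\in W_p$ and $x\notin B_v$ such that $x$ lies on an extra edge of $L_v[W_p]$.
* $X_p$ is the set of edges outside $O$ that are extra in $L_v[W_p]$ for some $v\in W_p$.

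**Proposition 9.** *We have $\varepsilon\ge0$. For $p\ge p_0:=1/(2d)$,*
$$\mathbb E\big(|Z_p|+|X_p|\big)\le C(pd)^3\varepsilon.$$

*Proof.* Call a set $\Gamma$ of edges outside $O$ *generating* if every edge of $K$ is homotopic, relative to its ends, to a path in $\Gamma\cup O$. Contracting $O$ turns such a set into a connected graph on $f_0^\circ+1$ vertices whose fundamental group surjects onto $G$. Hence
$$|\Gamma|\ge m+f_0^\circ.\tag{7}$$
If $\Gamma\cup O$ joins each $v$ to every component of its *lower link* $L_v[W_{t_v}]$, then $\Gamma$ is generating, by induction on time.

*Step 1: bounding $\nu$.* For each $v$, choose one edge to every component of its lower link that does not contain $o$. By (4) and (6), the expected total is at most $N+f_0^\circ-c\nu/d^3$. So (7) gives $\varepsilon\ge0$ and $\nu\le Cd^3\varepsilon$.

Call a vertex $x\notin B_v$ of the lower link *initial* for $v$ if $\sigma_v(x)$ misses the lower link. Let $\Gamma_0$ consist of the edges $vx$ with $x$ initial for $v$. The first vertex of each component, in the fixed order, is initial or lies in $B_v$. So $\Gamma_0$ is generating. Using $(1-s)^{d-4}-(1-s)^d\le4s(1-s)^{d-4}$, we obtain
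$$\mathbb E|\Gamma_0|\le N+f_0^\circ+4\nu\int_0^1s^2(1-s)^{d-4}ds\le m+f_0^\circ+C\varepsilon.\tag{8}$$

*Step 2: bounding $Z$.* Call an initial vertex *redundant* if an extra edge of the lower link joins it to another initial vertex or to $B_v$. We can delete from $\Gamma_0$ at least half of the edges to redundant vertices and still reach every component of every lower link. By (7) and (8), the expected total number of redundant vertices is at most $C\varepsilon$.

Fix $v$ and $x\notin B_v$, and suppose $t_v=s\in[p_0,2p_0]$. List the vertices joined to $x$ by extra edges. Condition on $x\in W_s$ and on $y$ being the first listed vertex that lies in $W_s$. Put $\sigma_v(y)=\emptyset$ if $y\in B_v$. The set $\sigma_v(x)\cup\sigma_v(y)$ contains neither $x$ nor $y$, so it misses $W_s$ with conditional probability at least $(1-s)^{2d}\ge1/16$. In that event $x$ is redundant.

Integrating over $s$ and summing over $v,x$, we find that the expected number of redundant vertices is at least $\mathbb E|Z_{p_0}|/16$. Thus $\mathbb E|Z_{p_0}|\le C\varepsilon$.

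Membership in $Z_p$ or $X_p$ is witnessed by three vertices of $W_p$. Given $W_p$, these all lie in $W_{p_0}$ with probability $(p_0/p)^3$. Therefore
$$\mathbb E|Z_p|\le(p/p_0)^3\,\mathbb E|Z_{p_0}|,\qquad \mathbb E|X_p|\le(p/p_0)^3\,\mathbb E|X_{p_0}|.\tag{9}$$

*Step 3: bounding $X$.* Regard the pairs in $Z_{2p_0}$ as edges. Each edge of $X_{2p_0}$ forms a triangle of $K$ with two edges of $Z_{2p_0}\cup O$. So $(\Gamma_0\setminus X_{2p_0})\cup Z_{2p_0}$ is generating, and (7)–(9) give $\mathbb E|\Gamma_0\cap X_{2p_0}|\le C\varepsilon$.

Suppose the edge $xy\notin O$ is extra in exactly $k$ links. Then
$$\Pr(xy\in X_{p_0})=p_0^2\big(1-(1-p_0)^k\big).$$
With probability at least $p_0^2/4$, we have $t_y<t_x\le p_0$ and $\sigma_x(y)\cap W_{p_0}=\emptyset$. This forces $xy\in\Gamma_0$. Given this event, each of the $k$ vertices in question independently has time at most $2p_0$ with probability at least $p_0$. Hence
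$$\Pr(xy\in\Gamma_0\cap X_{2p_0})\ge\tfrac14\Pr(xy\in X_{p_0}).$$
So $\mathbb E|X_{p_0}|\le C\varepsilon$, and (9) finishes the proof. ∎

## 5. Late vertices rarely increase $\lambda$

Put $b=\operatorname{rank}G^{\rm ab}$, and let $\xi$ be as in (6).

**Lemma 10.** *If $d\ge5$, then*
$$\phi(p):=\mathbb E\,(\tilde b_1-\tilde b_0)(\hat\Delta[W_p])\le N\Pr(\xi=2)+b\Pr(\xi\ge3)-f_0^\circ\,pq^{d+1}.$$

*Proof.* Let $M=\mathbb R[\Delta,\partial\Delta]$, and let $\Theta$ consist of $d+2$ generic linear forms. We estimate Koszul homology using the partition complex, as in [AY].

For $\tau\in\Delta$, let $M^\tau=\mathbb R[\operatorname{st}_\Delta\tau,\operatorname{st}_{\partial\Delta}\tau]$. Its basis consists of the monomials whose support $\rho$ makes $\rho\cup\tau$ an interior face. The natural maps $M^\tau\to M^{\tau\cup v}$, with coboundary signs, give a complex
$$P^a=\bigoplus_{|\tau|=a}M^\tau,\qquad P^0=M.$$
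In a multidegree with support $\rho\ne\emptyset$ this complex is exact, since adding or removing a fixed vertex of $\rho$ gives a contraction. In degree zero, $H^a(P)=H^{a-1}(\Delta,\partial\Delta)$.

Let $\tau\neq\emptyset$ and $\Sigma=\operatorname{lk}_{\hat\Delta}\tau$. Then $M^\tau$ is a polynomial extension, in $|\tau|$ variables, of a module $I$. If $\tau$ is interior, $I=\mathbb R[\Sigma]$. Otherwise $I$ is the kernel of $\mathbb R[\Sigma]\to\mathbb R[\operatorname{st}_\Sigma o]$, a surjection of Cohen–Macaulay rings of equal dimension. In this case the variable of $o$ annihilates $I$.

Thus $M^\tau$ is Cohen–Macaulay of dimension $d+1$, and $H_i(\Theta;M^\tau)=0$ for $i\ge2$. Also, a generic Artinian reduction of $I$ embeds in that of $\mathbb R[\Sigma]$. When $\tau$ is a vertex $v$, hard Lefschetz shows that the last form of $\Theta$ acts injectively on this reduction in degrees at most $2<d/2$. Hence $H_1(\Theta;M^v)_j=0$ for $j\le3$.

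Let $T$ be the total complex of the Koszul complex of $\Theta$ on $P^\bullet$, with $P^a$ in homological degree $-a$. Let $T'$ be its subcomplex with $a\ge1$. The vanishing above gives $H_{i-1}(T')_j=0$ if $i\ge2$, or if $i=1$ and $j\le3$. In these cases $H_i(T)_j$ surjects onto $H_i(\Theta;M)_j$. The cohomology of $P$ lies in internal degree zero, so in these cases
$$\dim H_i(\Theta;M)_j\le\dim H_i(T)_j\le\tbinom{d+2}j\,b_{j-i-1}(\Delta,\partial\Delta).$$

Since $b_0(\Delta,\partial\Delta)=0$, for all $i\ge1$ we obtain
$$H_i(\Theta;M)_{i+1}=0,\qquad \dim H_i(\Theta;M)_{i+2}\le\tbinom{d+2}{i+2}b.$$
In particular $H_1(\Theta;M)_2=0$. So $H_0(\Theta;M)$ has dimension $f_0^\circ$ in degree one and dimension $(f_0^\circ+f_1^\circ)-(d+2)f_0^\circ=g_2$ in degree two. Now apply Lemma 4, using $\tilde b_i(\hat\Delta[W\cup o])=b_i(\Delta[W],(\partial\Delta)[W])$. ∎

**Proposition 11.** *If $d\ge5$, then*
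$$\Pr\big(\lambda(G)>\lambda(K[W_p])\big)\le4(N-b)e^{-pd/2}.$$

*Proof.* Build $\hat\Delta$ in order of time. Let $D_v$ be the rank of the map from $H_1(\Lambda_v[W_{t_v}];\mathbb Q)$ to the first homology of the complex present just before $v$ arrives. By Mayer–Vietoris, adding $v$ changes $b_1-b_0$ by $b_0(\Lambda_v[W_{t_v}])-1-D_v$. By (5), (6) and Lemma 10,
$$\mathbb E\sum_{t_v>p}D_v\le\phi(p)-b+\int_p^1\ell(s)\,ds\le(N-b)\Pr(\xi\le2).$$
Moreover, $\Pr(\xi\le2)\le4\,\mathbb E\,2^{-\xi}\le4e^{-pd/2}$.

Suppose $D_v=0$ whenever $t_v>p$. By Lemma 3, $\lambda(K[W_p]\cup\hat\Delta[W_s])$ is then non-increasing for $s\in[p,1]$. Its first value is $\lambda(K[W_p])$ and its last is $\lambda(G)$. ∎

## 6. Complexes with nearly chordal links

In this section $K$ is any finite simplicial complex, $O$ is a contractible subcomplex, and $Y$ is a set of edges outside $O$. A face is *core* if all its edges lie in $Y\cup O$.

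Suppose the neighbours of each vertex $v$ are linearly ordered. A face $\tau\supsetneq\{v\}$ *ends at* the last vertex of $\tau\setminus v$. A neighbour $x$ is *outer* for $v$ if some non-core face containing $v$ ends at $x$.

**Proposition 12.** *Suppose that whenever $x$ is outer for $v$, the edge $vx$ is not in $O$, and the faces containing $v$ that end at $x$ have a unique maximal member $Q_x$, with $|Q_x|\le\omega$. Then*
$$\lambda(K)\le CR\log(2+R),\qquad\text{where }R=(\omega+1)|Y|.$$

The graph built below is related to clique trees of chordal graphs and to the decompositions of locally chordal graphs in [AK].

*Proof.* *Step 1: collapses.* Suppose a non-core edge $xy$ lies in a unique maximal face $Q$. Then $|Q|\le\omega$. Delete all faces containing $xy$. This is a collapse or the removal of a maximal edge, so it preserves $\lambda$.

We check that the hypothesis persists at each vertex $v$. This is immediate unless $v\in Q\setminus\{x,y\}$. In that case, say $x$ precedes $y$, and let $E$ be the set of vertices of $Q\setminus v$ after $y$. Each $z\in E\cup\{y\}$ is outer, and $Q_z\subseteq Q$ because $Q_z$ contains $xy$.

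Move the vertices of $E$ to just before $y$. The faces ending at vertices outside $E\cup\{y\}$ are unchanged, and none of them contains $xy$. The faces ending at $z\in E$ have a unique maximal member, namely $v$ together with an initial segment of $Q\setminus v$. After the deletion, the faces ending at $y$ have the unique maximal member $Q\setminus x$. So the hypothesis persists.

We may therefore assume that no non-core edge lies in a unique maximal face.

*Step 2: a forest at each vertex.* Fix $v$, and define a rooted forest $F$ on its outer neighbours. If $Q_x\setminus x$ is core, then $x$ is a root. Otherwise the parent of $x$ is the vertex $y$ at which $Q_x\setminus x$ ends, so that $Q_x\setminus x\subseteq Q_y$.

For a non-core face $\tau\ni v$, the set $F_\tau=\{x:\tau\subseteq Q_x\}$ is a subtree. Indeed, following parents from any member stays in $F_\tau$ until it reaches the vertex at which $\tau$ ends.

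If $x$ has no children and $vx$ is non-core, then $F_{vx}=\{x\}$. This makes $Q_x$ the unique maximal face containing $vx$, contrary to Step 1. So every childless $x$ has $vx\in Y$. Consequently $F$ has at most $\deg_Yv$ roots.

*Step 3: a graph on the non-core faces.* Let $\mathcal G$ have the non-core faces as nodes. For every non-core $\tau$ and every component of $\operatorname{lk}\tau$, choose a vertex $x$ of that component and join $\tau$ to $\tau\cup x$. Let $\mathcal G_\rho$ be the subgraph induced on the nodes containing a face $\rho$. We establish three properties.

(a) *If $\rho$ is non-core, then $\mathcal G_\rho$ is connected.*

Use downward induction on $|\rho|$. The graphs $\mathcal G_{\rho\cup x}$ and $\mathcal G_{\rho\cup y}$ meet whenever $xy\in\operatorname{lk}\rho$. The node $\rho$ is joined to one of these graphs for each component of its link.

(b) *For every vertex $v$, the graph $\mathcal G_v$ is a forest.*

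Suppose it has a cycle, and let $\tau$ be a node of least cardinality on it. Its neighbours on the cycle are $\tau\cup x$ and $\tau\cup x'$, with $x,x'$ in different components of $\operatorname{lk}\tau$.

The other nodes $\rho$ of the cycle are not contained in $\tau$. Their subtrees $F_\rho$ have connected union, because consecutive ones are nested. A path in $F$ from $F_{\tau\cup x}$ to $F_{\tau\cup x'}$ therefore lies both in this union and in $F_\tau$. Each edge $yy'$ of the path lies in some $F_\rho$, so $Q_y\cap Q_{y'}\supseteq\tau\cup\rho\supsetneq\tau$. The simplices $Q_y\setminus\tau$ along the path then connect $x$ to $x'$ in $\operatorname{lk}\tau$, a contradiction.

(c) *The graphs $\mathcal G_e$, over all core edges $e$, have at most $\omega|Y|$ components in total.*

Let $e=vu$. By (a), every node of $\mathcal G_e$ is connected within $\mathcal G_e$ to some $Q_x$ containing $u$. Unless $x=u$ or $x$ is a root, it is also connected to $Q_y$, where $y$ is the parent of $x$. So each component contains either $Q_u$ with $u$ outer, which forces $e\in Y$, or some $Q_x$ with $x$ a root.

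By Step 2, the core edges at $v$ contribute at most $\deg_Yv+(\omega-1)\deg_Yv$ components. Summing over $v$ counts each edge twice, which proves (c).

*Step 4: a presentation.* Form a graph $\mathcal G^+$ from the disjoint union of $\mathcal G$ and the graph of all vertices and core edges of $K$. In addition, join each vertex $v$ to one node in each component of $\mathcal G_v$. By (b), these joining edges and $\mathcal G_v$ form a tree $T_v$.

For distinct vertices $u,v$ of a non-core face $\tau$, let $\gamma(u,v,\tau)$ be the path from $u$ to $\tau$ in $T_u$, followed by the path from $\tau$ to $v$ in $T_v$. Its homotopy class depends only on the component of $\tau$ in $\mathcal G_{uv}$, since $\mathcal G_{uv}\subseteq T_u\cap T_v$.

Form a $2$-complex $\mathcal P$ by attaching to $\mathcal G^+$:

* every core triangle;
* for every core edge $uv$ and every component of $\mathcal G_{uv}$, a cell identifying $uv$ with $\gamma(u,v,\tau)$ for one $\tau$ in that component.

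Map each node to the barycentre of its face and each edge to a straight segment. Then $T_v$ maps into the open star of $v$, so the image of $\gamma(u,v,\tau)$ is homotopic to $uv$. The map therefore extends to $\alpha:\mathcal P\to K$.

Conversely, send each core edge of $K$ to itself and each non-core edge $uv$ to $\gamma(u,v,uv)$. By (a) and the attached cells, the image of any edge $uv$ is homotopic to $\gamma(u,v,\tau)$ for every non-core $\tau\supseteq uv$. So the boundary of every triangle becomes null-homotopic, and we obtain a map $\beta:K^{(2)}\to\mathcal P$.

On homotopy classes of paths between vertices of $K$, the map $\alpha\beta$ is the identity. The map $\beta$ is also surjective on these classes. Indeed, every edge of $\mathcal G^+$ is a core edge or lies in some $T_v$, so every such path is homotopic to a product of core edges and paths $\gamma$. Hence $\lambda(K)=\lambda(\mathcal P)$.

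Contract the simply connected subcomplex $O^{(2)}$ of $\mathcal P$. In the resulting cellular boundary matrix $\partial_2$, the core triangles are supported on $Y$. By (c), there are at most $\omega|Y|$ other $2$-cells. So $r=\operatorname{rank}\partial_2\le R$.

The cycle rank of the $1$-skeleton is $b_1(K)+r$. Thus the terms $m-b_1$ contribute at most $r$ to $\lambda(K)$. If $r=0$, there is no torsion. Otherwise the order of the torsion of $H_1$ divides a nonzero $r\times r$ minor of $\partial_2$. All entries of $\partial_2$ have absolute value at most $2$, so Hadamard's inequality bounds this minor by $(2\sqrt r)^r$. ∎

## 7. Proofs of the theorems

### Proof of Theorem 1

Return to the notation of Sections 4 and 5. Write $\lambda=\lambda(G)$, and put
$$\kappa=C_0\log(2+\varepsilon+\lambda),\qquad j=\lceil20\kappa\rceil,$$
where $C_0$ is a large absolute constant. Take $p=1$ if $d\le2\kappa$, and $p=\kappa/d$ otherwise. Write $W,Z,X$ for $W_p,Z_p,X_p$. Let $W'$ consist of $o$ and those $v\in W\setminus o$ for which $L_v[W]$ has an extra edge. Then $|W'\setminus o|\le|Z|$.

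We claim that some outcome has the following three properties, where $C_1$ does not depend on $C_0$.

1. $|Z|+|X|\le n_0:=C_1\kappa^3\varepsilon$.
2. $\lambda\le\lambda(K[W])$.
3. $|\sigma_v(x)\cap W|\le j+3$ whenever $v,x\in W'$ and $\sigma_v(x)$ is defined.

By Proposition 9 and Markov's inequality, property 1 fails with probability at most $1/4$. If $p=1$, properties 2 and 3 are automatic. So suppose $p=\kappa/d<1/2$, which forces $d\geq5$.

Since $N-b\le\varepsilon+\lambda$, Proposition 11 shows that property 2 fails with probability at most $4(\varepsilon+\lambda)e^{-\kappa/2}<1/4$.

For property 3, let $E_{vx}$ be the event that property 1 holds and $v,x\in W'$. Summing over the pairs for which $\sigma_v(x)$ is defined gives $\sum\Pr(E_{vx})\le n_0^2$. The membership of $v,x$ in $W'$ is witnessed by at most four further vertices. So if $E_{vx}$ holds and $|\sigma_v(x)\cap W|\ge j+4$, we can remove some $j$ vertices of $\sigma_v(x)$ from $W$ and remain in $E_{vx}$. This situation has probability at most
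$$\tbinom dj(p/q)^j\Pr(E_{vx})\le(2e\kappa/j)^j\Pr(E_{vx})\le e^{-20\kappa}\Pr(E_{vx}).$$
Since $\varepsilon\le e^\kappa$, we have $n_0^2e^{-20\kappa}<1/4$ for large $C_0$. This proves the claim. Fix such an outcome.

Delete the vertices $v\in W\setminus W'$ from $K[W]$ one at a time. The current link of $v$ has no extra edge. It is therefore built from a cone, or from the empty complex, by repeatedly coning over possibly empty simplices. Its components are contractible, so Lemma 3 gives $\lambda(K[W])=\lambda(K[W'])$.

Put $\omega=j+5$. For $v\in W'\setminus o$, define
$$Z^v=\{x\in W':(v,x)\in Z\},\qquad A_v=W'\cap\Big(B_v\cup Z^v\cup\bigcup_{x\in Z^v}\sigma_v(x)\Big).$$
Let $Y$ be the set of edges outside $O$ that lie in one of the complexes $v*L_v[A_v]$.

By property 3, $|A_v\setminus B_v|\le\omega|Z^v|$. Each edge of $Y$ either belongs to $X$, or joins some $x\in A_v\setminus B_v$ to $v$ or to a vertex of $\sigma_v(x)$. Hence $|Y|\le\omega^2|Z|+|X|$.

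We check the hypothesis of Proposition 12 for $K[W']$, $O[W']$ and $Y$. Every face containing $o$ is core. For $v\ne o$, every face ending at a vertex of $B_v\cup Z^v$ lies in $v*L_v[A_v]$, and so is core. For any other neighbour $x$, the edge $vx$ is outside $O$, and the earlier neighbours of $x$ in the link form the clique $\sigma_v(x)\cap W'$. Since $L_v$ is flag, the unique maximal face ending at $x$ is $\{v,x\}\cup(\sigma_v(x)\cap W')$. It has at most $\omega$ vertices.

So Proposition 12 applies with $R\le C\kappa^6\varepsilon$, and we obtain
$$\lambda\le C\varepsilon\log^7(2+\varepsilon+\lambda).$$
If $\varepsilon\le\lambda$, this gives $\varepsilon\ge c\lambda/\log^7(2+\lambda)$. If $\varepsilon>\lambda$, the same conclusion is immediate for small $c$. ∎

### Proof of Theorem 2

The lens space $L(t,a)$ has a layered triangulation whose number of tetrahedra is at most the sum of the partial quotients of $t/a$ (see [JRT]). For consecutive Fibonacci numbers $a<t$, this sum is $O(\log t)$. Subdivide barycentrically twice and remove an open tetrahedron. This gives a simplicial $3$-manifold $A$ with $O(\log t)$ faces, a $2$-dimensional spine, and fundamental group $\mathbb Z/t$.

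Give the product of $A$ with a $(d-2)$-simplex the staircase triangulation. Every edge projects to a vertex or an edge of $A$, so there are $O(d^2\log t)$ edges. The product has dimension $d+1\ge5$ and a $2$-dimensional spine. By general position, its boundary is a connected closed $d$-manifold with fundamental group $\mathbb Z/t$. This boundary has $g_2=O(d^2\log t)$.

Subdividing facets preserves $g_2$. After enough subdivisions we can add $b$ handles by identifying distant pairs of facets [Wa, Ka]. Each handle adds a free factor $\mathbb Z$ and increases $g_2$ by $\binom{d+2}2$. The resulting group $G=F_b*\mathbb Z/t$ has $m(G)=b+1$ and $\lambda(G)=1+\log t$. ∎
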